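\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=cyan]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Pluriharmonic Functions and $p$-Bergman Kernels]{A Short Proof of Xu's Characterization of Pluriharmonic Functions via $p$-Bergman Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi>-\infty$ be plurisubharmonic on the unit ball and let $0<p\leq2$. W. Xu recently showed that the weighted $p$-Bergman kernel attains its sharp lower bound at a point exactly when $\varphi$ is pluriharmonic. We give a short proof of both the bound and the equality case. Apart from textbook facts, it uses only Berndtsson's theorem on the variation of Bergman kernels. For $p=2$, we show that equality forces the measure defined by the extremal function to have the moments of Lebesgue measure. For $p<2$, the result is the equality case of H\"older's inequality. Xu's Forelli-type theorem is deduced directly from the classical one.
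\end{abstract}

\maketitle

\section{Introduction}

Let $\BB^n$ be the unit ball of $\CC^n$, let $\DD$ be the unit disc, and let $d\lambda$ be Lebesgue measure. For $p>0$ and an upper semi-continuous weight $\varphi$ on $\BB^n$, the weighted \textit{$p$-Bergman kernel} is
\begin{equation*}
K_p(z;e^{-\varphi}) = \sup\left\{ |f(z)|^p : f\in\calO(\BB^n),\ \int_{\BB^n}|f|^pe^{-\varphi}d\lambda\leq1 \right\}.
\end{equation*}
The choice $p=2$ gives the usual weighted Bergman kernel on the diagonal. When $\varphi$ is plurisubharmonic, the optimal $L^2$ extension theorem of B{\l}ocki \cite{Blocki} and Guan-Zhou \cite{GuanZhou} implies
\begin{equation} \label{Eq:LB}
K_2(0;e^{-\varphi}) \geq \frac{n!}{\pi^n}e^{\varphi(0)}.
\end{equation}

Which weights give equality? The corresponding question for domains is the equality part of Suita's conjecture, settled for open Riemann surfaces in \cite{GuanZhou}; for convex domains in $\CC^n$, see the recent preprint of Z.-G. Wang \cite{Wang}. For finite weights on the disc, Guan-Mi \cite{GuanMi} and Liu-Xu \cite{LiuXu} showed that equality singles out the harmonic functions. Xu \cite{Xu} then answered the question in every dimension.

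\begin{theorem}[Xu {\cite[Theorem 1.2]{Xu}}] \label{Thm:L2}
For a plurisubharmonic function $\varphi>-\infty$ on $\BB^n$, equality holds in \eqref{Eq:LB} if and only if $\varphi$ is pluriharmonic.
\end{theorem}

From this he derived a variant of Forelli's theorem \cite{Forelli}.

\begin{theorem}[Xu {\cite[Theorem 1.3]{Xu}}] \label{Thm:Slices}
Suppose that $\varphi:\BB^n\to\mathbb{R}$ is plurisubharmonic near $0$, and that $w\mapsto\varphi(w\xi)$ is harmonic on $\DD$ for each unit vector $\xi$. Then $\varphi$ is pluriharmonic on $\BB^n$.
\end{theorem}

Building on both results, he obtained the main theorem of \cite{Xu}.

\begin{theorem}[Xu {\cite[Theorem 1.4]{Xu}}] \label{Thm:Lp}
Suppose that $\varphi>-\infty$ is plurisubharmonic on $\BB^n$, that $0<p\leq2$, and that $a\in\BB^n$. Then
\begin{equation} \label{Eq:pLB}
K_p(a;e^{-\varphi}) \geq \frac{n!}{\pi^n}\frac{e^{\varphi(a)}}{(1-|a|^2)^{n+1}},
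\end{equation}
with equality if and only if $\varphi$ is pluriharmonic on $\BB^n$.
\end{theorem}

Xu proves Theorem \ref{Thm:L2} by carrying the equality from the ball to each disc through the origin, where the one-dimensional theorem applies. This takes three forms of the optimal extension theorem, Guan's concavity theorem \cite{Guan}, the rigidity theorem of Xu-Zhou \cite{XuZhou}, and the inversion of an integral transform. To reach general $p<2$, he repeats the argument for a singular weight and combines it with a Forelli-type theorem and the optimal $L^p$ extension theorem.

The purpose of this article is to give a proof that needs none of these tools, not even the one-dimensional theorem. Apart from textbook facts, our only input for Theorems \ref{Thm:L2} and \ref{Thm:Lp} is Berndtsson's theorem \cite{Berndtsson} on the log-plurisubharmonicity of Bergman kernels. That theorem says nothing about equality, and it is itself a consequence of the optimal extension theorem (see \cite[Section 3.5]{GuanZhou}).

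The idea is as follows. Suppose that $\varphi(0)=0$ and that equality holds in \eqref{Eq:LB}. Let $F$ be the extremal function with $F(0)=1$, and compare $d\mu=|F|^2e^{-\varphi}dV$ with the normalized Lebesgue measure $dV$. Shrinking the ball shows that $\int|z|^{2k}d\mu\leq\int|z|^{2k}dV$. Adding $\eps|P|^2$ to the weight, where $P$ is a polynomial, gives inequalities in the opposite direction. Together they force $\mu$ and $V$ to have the same moments, so that $\varphi=\log|F|^2$. The case $p<2$ is easier and does not depend on Theorem \ref{Thm:L2}: we apply \eqref{Eq:LB} to $2\varphi/p$ and use H\"older's inequality.

Several of the ingredients are known. The derivation of sharp bounds from Berndtsson's theorem by a monotonicity argument is due to Berndtsson-Lempert \cite{BL}, and the dilated weights $\varphi(tz)$ appear in Nguyen-Wang \cite{NW}; Lemma \ref{Lemma:Mono} is a version of their method. The passage of the equality to smaller balls is also the first step in \cite{Xu}. Combining $L^2$ extension for a multiple of the weight with H\"older's inequality is a device found in Berman-Demailly \cite{BD} and Chen-Yang \cite[Theorem 3.1]{ChenYang}. Our contributions are the moment argument of Section \ref{Sec3} and the observation that this device decides the equality case when $p<2$.

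Section \ref{Sec2} contains the monotonicity lemma. Sections \ref{Sec3}, \ref{Sec4} and \ref{Sec5} treat the three theorems in turn. Section \ref{Sec4} is independent of the others.

\section{Preliminaries} \label{Sec2}

\subsection{Minimal Integrals}

Let $dV=\frac{n!}{\pi^n}d\lambda$, a probability measure on $\BB^n$. Integrals are taken over $\BB^n$ unless another set is indicated. Put
\begin{equation*}
m_p(\varphi) = \inf\left\{ \int|f|^pe^{-\varphi}dV : f\in\calO(\BB^n),\ f(0)=1 \right\}\in(0,+\infty],
\end{equation*}
so that $K_p(0;e^{-\varphi})=\frac{n!}{\pi^n}m_p(\varphi)^{-1}$. Adding a constant to $\varphi$ multiplies both sides of \eqref{Eq:pLB} by the same factor. For $a=0$ we may therefore assume $\varphi(0)=0$, and then \eqref{Eq:pLB} reads $m_p(\varphi)\leq1$.

We shall use three standard facts.

\begin{enumerate}
\item[(a)] If $m_2(\varphi)<+\infty$, then the infimum is attained by a function $F$, and
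\begin{equation} \label{Eq:Repr}
\int f\overline{F}e^{-\varphi}dV = m_2(\varphi)f(0)
\end{equation}
for all holomorphic $f\in L^2(e^{-\varphi}dV)$. Indeed, $F$ is the point of least norm in a closed affine hyperplane of the weighted Bergman space, so it is orthogonal to $f-f(0)F$.

\item[(b)] If $\varphi$ is pluriharmonic and $\varphi(0)=0$, then $m_p(\varphi)=1$. Indeed, write $\varphi=p\Re u$ with $u$ holomorphic and $u(0)=0$. The substitution $f=ge^u$ gives $m_p(\varphi)=m_p(0)$, which equals $1$ by the sub-mean value inequality for $|g|^p$.

\item[(c)] If $\varphi>-\infty$ is plurisubharmonic and $|f|^pe^{-\varphi}=1$ almost everywhere for some $f\in\calO(\BB^n)$, then $\varphi$ is pluriharmonic. Indeed, the plurisubharmonic functions $\varphi$ and $p\log|f|$ agree almost everywhere, hence everywhere. In particular $f$ has no zeros.
\end{enumerate}

\subsection{Berndtsson's Theorem \& A Monotonicity Lemma}

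For a function $\Psi(t,z)$ we write $\Psi_t=\Psi(t,\cdot)$. The following is the special case of \cite[Theorem 1.1]{Berndtsson} that we need. It requires no regularity of the weight.

\begin{theorem}[Berndtsson] \label{Thm:B}
If $\Psi$ is plurisubharmonic on $\DD\times\BB^n$, then the function $t\mapsto\log K_2(0;e^{-\Psi_t})$ is subharmonic or identically $-\infty$ on $\DD$.
\end{theorem}

\begin{lemma} \label{Lemma:Mono}
Let $\Psi$ be plurisubharmonic on a neighborhood of $\overline{\DD}\times\BB^n$, and suppose that $\Psi(e^{i\theta}t,z)=\Psi(t,e^{i\theta}z)$ on $\overline{\DD}\times\BB^n$ for all real $\theta$. Then $r\mapsto m_2(\Psi_r)$ is non-increasing on $[0,1]$.
\end{lemma}

\begin{proof}
By Theorem \ref{Thm:B}, $-\log m_2(\Psi_t)$ is subharmonic or identically $-\infty$ on $\DD$. It depends only on $|t|$, because rotations in $z$ preserve $V$ and fix $0$. The maximum principle now gives the monotonicity on $[0,1)$.

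It remains to show that $m_2(\Psi_1)\leq L:=\lim_{r\to1^-}m_2(\Psi_r)$, and we may assume $L<+\infty$. Take $r_j\nearrow1$ and minimizers $f_j$ for $m_2(\Psi_{r_j})<+\infty$. Since $\Psi$ is bounded above on $\overline{\DD}\times E$ for each compact $E\subset\BB^n$, the $f_j$ are bounded in $L^2_{\rm loc}$. After passing to a subsequence, they converge locally uniformly to some $f\in\calO(\BB^n)$ with $f(0)=1$. Upper semi-continuity gives $e^{-\Psi_1}\leq\liminf_j e^{-\Psi_{r_j}}$, so $\int|f|^2e^{-\Psi_1}dV\leq L$ by Fatou's lemma.
\end{proof}

The lemma applies to $\Psi(t,z)=\varphi(tz)$, which is plurisubharmonic on the open set $\{|tz|<1\}$. This yields the following statement, which contains \eqref{Eq:LB}.

\begin{corollary} \label{Cor:LB}
If $\varphi$ is plurisubharmonic on $\BB^n$ and $\varphi(0)=0$, then
\begin{equation*}
m_2(\varphi)\leq m_2(\varphi(r\,\cdot))\leq m_2(0)=1, \quad 0\leq r\leq1.
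\end{equation*}
\end{corollary}

\section{Proof of Theorem \ref{Thm:L2}} \label{Sec3}

We normalize $\varphi(0)=0$. Sufficiency is fact (b). For necessity, assume $m_2(\varphi)=1$ and let $F$ be the minimizer. Then
\begin{equation*}
d\mu := |F|^2e^{-\varphi}dV
\end{equation*}
is a probability measure on $\BB^n$. By fact (c), it is enough to prove that $\mu=V$. We first bound the moments of $\mu$ from above, and then from below.

\begin{lemma} \label{Lemma:Upper}
For every integer $k\geq0$, we have $\int|z|^{2k}d\mu\leq\int|z|^{2k}dV$.
\end{lemma}

\begin{proof}
For $0<r<1$, a change of variables and Corollary \ref{Cor:LB} give
\begin{equation*}
\mu(r\BB^n) = r^{2n}\int|F(rz)|^2e^{-\varphi(rz)}dV \geq r^{2n}m_2(\varphi(r\,\cdot)) \geq r^{2n}m_2(\varphi) = V(r\BB^n).
\end{equation*}
Both measures have mass one. This settles $k=0$, and for $k\geq1$ it shows that $\mu(\{|z|^{2k}\geq s\})\leq V(\{|z|^{2k}\geq s\})$ for $0<s<1$. Now integrate in $s$.
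\end{proof}

\begin{lemma} \label{Lemma:Lower}
Let $P\not\equiv0$ be a holomorphic polynomial, and let $P_0$ be its nonzero homogeneous part of lowest degree. Then $\int|P|^2d\mu\geq\int|P_0|^2dV$.
\end{lemma}

\begin{proof}
Let $k$ be the degree of $P_0$. Then $t^{-k}P(tz)$ is a polynomial in $(t,z)$, equal to $P_0$ at $t=0$ and to $P$ at $t=1$. For $\eps>0$, the weight
\begin{equation*}
\Psi(t,z)=\varphi(tz)+\eps\,|t^{-k}P(tz)|^2
\end{equation*}
satisfies the hypotheses of Lemma \ref{Lemma:Mono}. Hence
\begin{equation*}
m_2(\varphi+\eps|P|^2)\leq m_2(\eps|P_0|^2)\leq\int e^{-\eps|P_0|^2}dV.
\end{equation*}
Let $f$ be the minimizer for the left-hand side. As $P$ is bounded on $\BB^n$, we have $f\in L^2(e^{-\varphi}dV)$. By \eqref{Eq:Repr} and the Cauchy-Schwarz inequality,
\begin{align*}
1=\left|\int f\overline{F}e^{-\varphi}dV\right|^2
&\leq \int|f|^2e^{-\varphi-\eps|P|^2}dV \int e^{\eps|P|^2}d\mu \\
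&\leq \int e^{-\eps|P_0|^2}dV\int e^{\eps|P|^2}d\mu \\
&= 1+\eps\left(\int|P|^2d\mu-\int|P_0|^2dV\right)+O(\eps^2).
\end{align*}
Subtract $1$, divide by $\eps$, and let $\eps\to0^+$.
\end{proof}

\begin{lemma} \label{Lemma:Equal}
We have $\mu=V$.
\end{lemma}

\begin{proof}
Lemma \ref{Lemma:Lower} gives $\int|z^\beta|^2d\mu\geq\int|z^\beta|^2dV$ for each multi-index $\beta$. Since $|z|^{2k}=\sum_{|\beta|=k}\frac{k!}{\beta!}|z^\beta|^2$, Lemma \ref{Lemma:Upper} shows that none of these inequalities is strict:
\begin{equation} \label{Eq:Diag}
\int|z^\beta|^2d\mu=\int|z^\beta|^2dV.
\end{equation}

Now let $\alpha\neq\beta$ with $|\alpha|\geq|\beta|$, and take $P=z^\beta+\tau z^\alpha$ with $\tau\in\CC$. Then $P_0$ is either $z^\beta$ or $P$. Distinct monomials are orthogonal in $L^2(V)$, so in both cases Lemma \ref{Lemma:Lower} and \eqref{Eq:Diag} give
\begin{equation*}
\int|z^\beta+\tau z^\alpha|^2d\mu \geq \int|P_0|^2dV \geq \int|z^\beta|^2dV=\int|z^\beta|^2d\mu.
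\end{equation*}
As this holds for all $\tau$, the monomials $z^\alpha$ and $z^\beta$ are orthogonal in $L^2(\mu)$ as well. Together with \eqref{Eq:Diag}, this shows that $\mu$ and $V$ assign the same integral to every polynomial in $z$ and $\bar z$. Such polynomials are dense in $C(\overline{\BB^n})$ by the Stone-Weierstrass theorem, so $\mu=V$.
\end{proof}

Thus $|F|^2e^{-\varphi}=1$ almost everywhere, and Theorem \ref{Thm:L2} is proved.

\begin{remark}
The finiteness of $\varphi$ away from $0$ was used only in fact (c). If we merely assume $\varphi(0)>-\infty$, the same proof shows that equality in \eqref{Eq:LB} implies $\varphi=\varphi(0)+\log|F|^2$, where $F$ may now have zeros.
\end{remark}

\section{Proof of Theorem \ref{Thm:Slices}} \label{Sec4}

Forelli's theorem \cite{Forelli} states that a real-valued function on $\BB^n$ is pluriharmonic if it is $C^\infty$ near $0$ and harmonic on every disc $\xi\DD$ with $|\xi|=1$. So we only have to check that $\varphi$ is smooth near $0$.

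Choose $\delta\in(0,1)$ such that $\varphi$ is plurisubharmonic, and hence subharmonic, on $\delta\BB^n$. Let $\sigma$ be the normalized surface measure on the unit sphere $\Sp^{2n-1}$. For $0<r<\delta$, rotation invariance, Fubini's theorem and the harmonicity of the slices give
\begin{equation*}
\int_{\Sp^{2n-1}}\varphi(r\xi)\,d\sigma(\xi) = \int_{\Sp^{2n-1}}\frac{1}{2\pi}\int_0^{2\pi}\varphi(re^{i\theta}\xi)\,d\theta\,d\sigma(\xi) = \varphi(0).
\end{equation*}
By Jensen's formula, the difference between this spherical mean and $\varphi(0)$ is a positive multiple of $\int_0^r s^{1-2n}\,(\Delta\varphi)(s\BB^n)\,ds$. Hence the positive measure $\Delta\varphi$ vanishes on $\delta\BB^n$. Therefore $\varphi$ is harmonic there, and in particular smooth. \qed

\section{Proof of Theorem \ref{Thm:Lp}} \label{Sec5}

\begin{proof}[The case $a=0$]
Normalize $\varphi(0)=0$. For $p=2$, the assertion consists of Corollary \ref{Cor:LB} and Theorem \ref{Thm:L2}, so let $0<p<2$. Corollary \ref{Cor:LB} gives $m_2(2\varphi/p)\leq1$. Let $G$ be the corresponding minimizer. Since $V$ is a probability measure, H\"older's inequality yields
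\begin{equation*}
m_p(\varphi)\leq\int|G|^pe^{-\varphi}dV\leq\left(\int|G|^2e^{-2\varphi/p}dV\right)^{p/2}\leq1.
\end{equation*}
This is \eqref{Eq:pLB}. If $m_p(\varphi)=1$, then all three inequalities are equalities. As $2/p>1$, equality in the middle one forces $|G|^pe^{-\varphi}$ to be constant almost everywhere, and the constant is $1$. By fact (c), $\varphi$ is pluriharmonic. The converse is fact (b).
\end{proof}

\begin{proof}[The general case]
There is an automorphism $\Phi$ of $\BB^n$ with $\Phi(0)=a$ whose complex Jacobian determinant satisfies $|J_\Phi(0)|^2=(1-|a|^2)^{n+1}$ (see \cite[\S 2.2]{Rudin}). Put
\begin{equation*}
\widetilde\varphi=\varphi\circ\Phi-\log|J_\Phi|^2.
\end{equation*}
Since $J_\Phi$ has no zeros, $\widetilde\varphi>-\infty$ is plurisubharmonic, and it is pluriharmonic exactly when $\varphi$ is. For every $f\in\calO(\BB^n)$, a change of variables gives $\int|f|^pe^{-\varphi}d\lambda=\int|f\circ\Phi|^pe^{-\widetilde\varphi}d\lambda$. Consequently,
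\begin{equation*}
K_p(a;e^{-\varphi})=K_p(0;e^{-\widetilde\varphi}), \quad\text{while}\quad \frac{e^{\varphi(a)}}{(1-|a|^2)^{n+1}}=e^{\widetilde\varphi(0)}.
\end{equation*}
The theorem for $\varphi$ at $a$ thus follows from the theorem for $\widetilde\varphi$ at $0$.
\end{proof}

\end{document}
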